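\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bx}{\boldsymbol{\xi}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\wt}{\widetilde}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{notation}[theo]{Notation}
\numberwithin{equation}{section}

\title{Non-uniqueness of infinite soliton trains\\ for the subcritical NLS equations}
\author{Claude}
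\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Coz, Li and Tsai \cite{LLT} constructed solutions of the nonlinear Schr\"odinger equation that behave like a sum of infinitely many solitons as $t\to+\infty$. They also proved uniqueness among solutions that converge at an exponential rate. We show that uniqueness fails when no rate is imposed. In dimensions $2$ and $3$, and for $L^2$ subcritical powers $p>2$, we take ground state solitons with arbitrary summable sizes, arbitrary positions and phases, and pairwise non-collinear directions. For suitable speeds, the set of solutions converging to their sum in $L^2$ contains a copy of the Hilbert cube. Thus the asymptotic state does not determine the solution, although each of its solitons is stable.
\end{abstract}

\section{Introduction}

\subsection{The nonlinear Schr\"odinger equation}

This paper deals with the focusing equation
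\begin{equation}\label{NLS}\tag{NLS}
i\partial_t u+\Delta u+|u|^{p-1}u=0,\qquad u(0)=u_0\in L^2(\R^d),
\end{equation}
in the $L^2$ subcritical range $1<p<1+\frac4d$. By a theorem of Tsutsumi \cite{Tsu}, each $u_0$ generates a global solution $u\in C(\R,L^2)$, unique in the Strichartz class, and $\|u(t)\|_{L^2}$ is constant. The word \emph{solution} always has this meaning below. If $u_0\in H^1$, then $u\in C(\R,H^1)$, see \cite{Caz}. The equation is invariant under translations, phase rotations, scaling, and the Galilean transformations $u\mapsto e^{i(v\cdot x-|v|^2t)}u(t,x-2vt)$.

Let $Q$ be the positive radial $H^1$ solution of $\Delta Q+Q^p=Q$, which is unique by \cite{Kwo}. It is radially decreasing, and $Q+|\nabla Q|\leq Ce^{-|x|}$. Given $\lambda_j>0$, $v_j,x_j\in\R^d$ and $\gamma_j\in\R$, set $Q_j(x)=\lambda_j^{\frac2{p-1}}Q(\lambda_jx)$. Then
\begin{equation}\label{Rj}
R_j(t,x)=Q_j(x-x_j-2v_jt)\,e^{i(v_j\cdot x-|v_j|^2t+\lambda_j^2t+\gamma_j)}
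\end{equation}
is a solution, called a soliton. Two features of the subcritical range matter here. Solitons are orbitally stable (Cazenave and Lions \cite{CL}). They can also be arbitrarily small, because $\|Q_j\|_{L^2}=\lambda_j^{\frac2{p-1}-\frac d2}\|Q\|_{L^2}$. A solution of finite mass may therefore carry infinitely many of them.

\subsection{Multi-solitons and infinite trains}

Take a finite or infinite family of solitons with distinct velocities, such that
\begin{equation}\label{sum}
\sum_j\lambda_j^{\frac2{p-1}-\frac d2}<+\infty .
\end{equation}
The series $R=\sum_jR_j$ converges in $L^2$, and one looks for solutions satisfying
\begin{equation}\label{problem}
\|u(t)-R(t)\|_{L^2}\longrightarrow0\quad\text{as }t\to+\infty .
\end{equation}
They are called \emph{multi-solitons} if the family is finite, and \emph{infinite trains} otherwise.

For finite families, where convergence is usually measured in $H^1$, the known results tie uniqueness to stability.
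\begin{itemize}
\item For the subcritical and critical generalized KdV equations, Martel \cite{Mar} proved that the multi-soliton exists and is unique, with no assumption on the rate of convergence.
\item For the supercritical generalized KdV equations, solitons are unstable. Combet \cite{Com} showed that the multi-solitons of C\^ote, Martel and Merle \cite{CMM} then belong to a family with exactly one parameter for each soliton. Similar families exist for Schr\"odinger equations with linearly unstable solitons \cite{Com2,CLC}.
\item For the subcritical equation \eqref{NLS}, multi-solitons were constructed by Martel and Merle \cite{MM}. For smooth enough nonlinearities, C\^ote and Friederich \cite{CF} proved their uniqueness among solutions converging like a large negative power of $t$.
\end{itemize}
For infinite families, the basic result is the following, which we quote only in the subcritical case. See \cite{LT,LinT} for extensions.

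\begin{theo}[\cite{LLT}]\label{th:LLT}
Assume \eqref{sum} and $x_j=0$ for all $j$. If $\inf_{j\neq l}\min(\lambda_j,\lambda_l)|v_j-v_l|$ is large enough, then there is a solution of \eqref{NLS} that converges to $R$ exponentially fast in the Strichartz norms. It is the only solution converging at that rate.
\end{theo}

This leaves open whether \eqref{problem} alone determines the solution. No unstable mode is available to produce a second one, so the finite case suggests that it does. The question also bears on soliton resolution: in the subcritical range, asymptotic states must be allowed to contain infinitely many solitons, and one would like them to label the solutions.

\subsection{Main result and outline of the paper}

We answer the question in the negative.

\begin{theo}\label{th:main}
Let $d\in\{2,3\}$ and $2<p<1+\frac4d$. For $j\geq1$, let $\lambda_j>0$ satisfy \eqref{sum}, let $x_j\in\R^d$, $\gamma_j\in\R$, and let $\nu_j$ be pairwise non-collinear unit vectors. There exist speeds $V_j>0$ such that, for $v_j=V_j\nu_j$, equation \eqref{NLS} has a family of solutions $(u_a)_{a\in[0,1]^{\mathbb N}}$ with the following properties.
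\begin{enumerate}
\item The map $a\mapsto u_a(0)$ is continuous and injective from $[0,1]^{\mathbb N}$ to $L^2(\R^d)$.
\item $\displaystyle\lim_{t\to+\infty}\ \sup_a\Big\|u_a(t)-\sum_{j\geq1}R_j(t)\Big\|_{L^2}=0$.
\end{enumerate}
\end{theo}

\begin{rem}
The speeds are chosen in order. Each $V_j$ may be any number that exceeds a threshold determined by the previous ones and avoids a countable set. In particular, taking $x_j=0$, we may assume that Theorem \ref{th:LLT} applies. Its uniqueness statement is therefore false without a rate, and the solutions of \eqref{problem} form a set of infinite topological dimension.
\end{rem}

\begin{rem}
We have no upper bound on the speeds. Theorem \ref{th:main} is thus a result in $L^2$, and we do not know whether it holds for trains of finite energy. The proof uses $d\geq2$ to deflect solitons, and $p>2$ to expand the nonlinearity to second order.
\end{rem}

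Let us describe the mechanism. A soliton of large speed $V$ that crosses a soliton $R_k$ changes the velocity of $R_k$ by an amount of order $1/V$, transversally to its own path. If the collision takes place at a time of order $V$, the position of $R_k$ at bounded times is changed by an amount of order one. Hence a misplaced soliton can be put back on its prescribed trajectory by two later and smaller ones. These have to be misplaced in order to hit it, and are put back in turn by others. The defect is passed on to ever smaller solitons, so it vanishes in $L^2$ as $t\to+\infty$. This is reminiscent of the disturbances coming from infinity in infinite particle systems \cite{Lan}.

Fast collisions were studied by Abou Salem, Fr\"ohlich and Sigal \cite{AFS}. The difficulty here is what follows the collision. It creates a remainder of size $\delta=1/V$, which we must follow backwards over a time $\ell/\delta$, where $\ell$ is arbitrarily large and the solitons approach each other. In this situation the localized energy of \cite{MM,MMT} loses a power of the time. We use instead a quadratic form that is conserved by the linearized flow and equals the mass away from the soliton (Proposition \ref{pr:form}). It is built from the complex structure attached to a positive linear Hamiltonian, as in \cite{Kay}, and corrected on the eigenfunctions so that cubic terms have small time averages. No spectral assumption is needed.

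Section \ref{sec:prel} collects the preliminary results. In Section \ref{sec:constr}, we state the effect of one late collision (Proposition \ref{pr:key}) and deduce Theorem \ref{th:main}. As in \cite{Com}, the family is built by induction, each step modifying an exact multi-soliton around one of its solitons. Proposition \ref{pr:key} is proved in Section \ref{sec:key}, and Proposition \ref{pr:form} in Appendix \ref{app}.

\section{Preliminary results}\label{sec:prel}

From now on, $d$, $p$, $(\lambda_j)$ and $(\gamma_j)$ are as in Theorem \ref{th:main}.

\subsection{Notation and Cauchy theory}

\begin{notation}
\begin{enumerate}[(a)]
\item $L^2$ is a real Hilbert space, with $(g,h)=\operatorname{Re}\int g\bar h$ and norm $\|\cdot\|$. Operators are $\R$-linear. We write $\|\cdot\|_r$ for the $L^r$ norm, $\jx=(1+|x|^2)^{1/2}$, and $\|g\|_w=\|\jx^{-1}g\|$.
\item $f(z)=|z|^{p-1}z$. Since $p>2$, $f$ is of class $C^2$ on $\mathbb C=\R^2$.
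\item $q=2+\frac4d$. For an interval $J$, we set $S(J)=L^\infty(J,L^2)\cap L^q(J\times\R^d)$ and $S'(J)=L^1(J,L^2)+L^{q'}(J\times\R^d)$.
\end{enumerate}
\end{notation}

If $|J|\leq1$ and $2\leq r<q$, then $\|g\|_{L^r(J\times\R^d)}\leq|J|^\theta\|g\|_{S(J)}$ for some $\theta>0$. This applies to $r=p$, $3$, $p+1$, $2q'$ and $pq'$.

\begin{lem}\label{lem:lip}
For each $M>0$ there is $C_0\geq1$ with the following property. Let $u$ be a solution with $\|u(0)\|\leq M$. Let $\Phi\in C([t,t'],L^2)$ satisfy $i\partial_t\Phi+\Delta\Phi+f(\Phi)=\Psi$, and $\|\Phi\|_{S(J)}\leq M$ whenever $|J|\leq1$. Then, with $J_n=[t+n,t+n+1]\cap[t,t']$,
\[
\|u-\Phi\|_{S(J_0)}\leq C_0e^{C_0(t'-t)}\|(u-\Phi)(t')\|+C_0\sum_{n\geq0}e^{C_0n}\|\Psi\|_{S'(J_n)} .
\]
\end{lem}

\begin{proof}
For $|J|\leq1$, we have $\|u\|_{S(J)}\leq C(M)$ by \cite{Tsu}. H\"older's inequality then gives $\|f(u)-f(\Phi)\|_{L^{q'}(J\times\R^d)}\leq C(M)|J|^\theta\|u-\Phi\|_{S(J)}$. We apply the Strichartz estimates on short intervals and iterate.
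\end{proof}

By \eqref{sum}, we can fix $M$ so that the lemma applies to all solutions of norm at most $1+\sum_j\|Q_j\|$. The function $\Phi$ may then be any finite sum of solitons with distinct indices, or such a solution plus one soliton. We keep the corresponding $C_0$ and set $\alpha=C_0+1$.

\begin{lem}\label{lem:comp}
Let $J$ be a bounded interval and let $g_n$ be bounded in $C(J,L^2)$. Suppose that $(\partial_s-i\Delta)g_n=F_n+F_n'$, with $F_n$ bounded in $L^1(J,L^2)$ and $F'_n\to0$ in $S'(J)$. Then a subsequence converges in $L^r(J,L^r_{\rm loc})$ for all $2\leq r<q$.
\end{lem}

\begin{proof}
The Duhamel integral of $F_n'$ tends to $0$ in $S(J)$. The rest of $g_n$ is bounded in $S(J)$, and also in $L^2(J,H^{1/2}_{\rm loc})$ by the local smoothing effect \cite{CS}. Its time derivative is bounded in $L^1(J,H^{-2})$. The Aubin--Lions lemma gives the case $r=2$, and the other cases follow by interpolation.
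\end{proof}

\subsection{Linearized equation}

Set $L=1-\Delta-f'(Q)$ and $A=-iL$. The linearization of \eqref{NLS} at $e^{it}Q$ is $\partial_sg=Ag$. With $\Lambda Q=\frac2{p-1}Q+x\cdot\nabla Q$, let $Y$ be the span of the $2d+2$ components of
\[
\Xi=(\Lambda Q,\ ixQ,\ \nabla Q,\ iQ),\qquad\text{and let}\quad X=(iY)^\perp .
\]
We have $A\Lambda Q=2iQ$, $A(ixQ)=-2\nabla Q$ and $A\nabla Q=A(iQ)=0$. Thus $e^{sA}$ preserves $Y$ and $X$. The form $(\cdot,i\,\cdot)$ is non-degenerate on $Y$, because $(\Lambda Q,Q)\neq0$. By Weinstein \cite{Wei} and Kwong \cite{Kwo}, there is $c>0$ such that
\begin{equation}\label{coer}
(Lg,g)\geq c\|g\|_{H^1}^2\quad\text{for all }g\in X\cap H^1 .
\end{equation}
Denote $N_2(g)=\frac12f''(Q)[g,g]$, so that $|N_2(g)|\leq CQ^{p-2}|g|^2$.

\begin{prop}\label{pr:form}
There is $C>1$ such that, for each $\eta\in(0,1)$, one can find a bounded symmetric operator $\M=\mathrm{Id}+K$ on $L^2$ and constants $C_\eta$, $\tau_\eta$ for which the following holds.
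\begin{enumerate}[(i)]
\item $C^{-1}\|g\|^2\leq(\M g,g)\leq C\|g\|^2$ for all $g\in L^2$.
\item $\|\jx^4Kg\|_{H^1}\leq C_\eta\|g\|_w$ for all $g\in L^2$.
\item If $g\in X\cap H^1$, then $(\M g,Ag)=0$ and $\M g\perp Y$.
\item Let $g_0\in X$, $g(s)=e^{sA}g_0$ and $\tau\geq\tau_\eta$. Then, for $Z\in\{Q,i\partial_1Q,\ldots,i\partial_dQ\}$,
\[
\Big|\int_0^\tau(\M g,iN_2(g))\,ds\Big|\leq C\eta\tau\|g_0\|^3,\qquad
\Big|\int_0^\tau(iN_2(g),Z)\,ds\Big|\leq\eta\tau\|g_0\|^2 .
\]
\end{enumerate}
\end{prop}

\subsection{Multi-solitons with large relative speeds}

Call $v_1,\ldots,v_N$ \emph{admissible} if $\min(\lambda_j,\lambda_l)|v_j-v_l|\geq4\alpha$ for $j\neq l$. We write $R_j[\xi_j]$ for the soliton \eqref{Rj} with $x_j$ replaced by $\xi_j$, the phase $\gamma_j$ being unchanged. Its center is $y_j(t)=\xi_j+2v_jt$. For $\bx=(\xi_1,\ldots,\xi_N)$, set
\[
R[\bx]=\sum_{j\leq N}R_j[\xi_j],\qquad\Psi=f(R[\bx])-\sum_{j\leq N}f(R_j[\xi_j]).
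\]
Since $f$ is $C^2$, we have $|\Psi|\leq C\sum_{j\neq l}|R_j[\xi_j]||R_l[\xi_l]|$. Hence
\begin{equation}\label{Psi}
\|\Psi(t)\|\leq C\sum_{j\neq l}e^{-\frac14\min(\lambda_j,\lambda_l)|y_j(t)-y_l(t)|},
\end{equation}
with $C$ independent of positions and velocities. For admissible velocities and bounded $\bx$, the right-hand side is $O(e^{-2\alpha t})$. The next lemma is a form of the high speed constructions of \cite{CLC,LLT}.

\begin{lem}\label{lem:U}
For admissible velocities, there is a solution $U[\bx]$ such that, for all $t$,
\begin{equation}\label{U}
\|U[\bx]-R[\bx]\|_{S([t,t+1])}\leq C_0\int_t^{+\infty}e^{C_0(s-t)}\|\Psi(s)\|\,ds .
\end{equation}
The map $\bx\mapsto U[\bx]$ is injective, and continuous with values in $S(J)$ for every bounded $J$.
\end{lem}

\begin{proof}
Let $u_n$ be the solution equal to $R[\bx]$ at time $n$. Lemma \ref{lem:lip} gives $\|u_{n+1}(n)-u_n(n)\|\leq Ce^{-2\alpha n}$, and then $\|u_{n+1}-u_n\|_{S(J)}\leq C_Je^{(C_0-2\alpha)n}$. So $u_n$ converges, locally uniformly in $\bx$. The limit satisfies \eqref{U} by Lemma \ref{lem:lip}. Its behavior as $t\to+\infty$ determines $\bx$.
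\end{proof}

\begin{lem}\label{lem:ident}
Let $\bx$ be fixed, and let $(u_V)_{V\geq1}$ be solutions of norm at most $1+\sum_j\|Q_j\|$. Assume that, for every large $t_0$, there are solitons $P_V$ of scale $\lambda_{N+1}$, whose centers go to infinity with $V$ uniformly on $[1,t_0]$, such that
\[
\limsup_{V\to+\infty}\|u_V(t_0)-R[\bx](t_0)-P_V(t_0)\|\leq Ce^{-\alpha t_0},
\]
where $C$ does not depend on $t_0$. Then, for all $S\geq1$,
\begin{equation}\label{ident}
\limsup_{V\to+\infty}\sup_{t\in[1,S]}\|u_V(t)-U[\bx](t)\|\leq\|Q_{N+1}\|,\qquad\lim_{V\to+\infty}\|u_V(1)-U[\bx](1)\|_w=0 .
\end{equation}
If the assumption is uniform for $\bx$ in a compact set, so is the conclusion.
\end{lem}

\begin{proof}
Let $\Phi=U[\bx]+P_V$. Its error in \eqref{NLS} is bounded by $C(|U|^{p-1}|P_V|+|U||P_V|^{p-1})$, with $U=U[\bx]$. It tends to $0$ in $L^{q'}([1,t_0]\times\R^d)$, because $P_V$ escapes to infinity. By \eqref{U} and Lemma \ref{lem:lip},
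\[
\limsup_{V\to+\infty}\sup_{t\in[1,t_0]}\|u_V(t)-\Phi(t)\|\leq Ce^{(C_0-\alpha)t_0}=Ce^{-t_0}.
\]
We conclude by letting $t_0\to+\infty$. Uniformity follows from the continuity of $\bx\mapsto U[\bx]$.
\end{proof}

\section{Construction of a family of infinite trains}\label{sec:constr}

The following proposition states that one late collision can displace a given soliton by any vector orthogonal to the direction of the incoming soliton, while leaving the others in place.

\begin{prop}\label{pr:key}
Let $v_1,\ldots,v_N$ be admissible and let $k\leq N$. Let $\nu$ be a unit vector that is collinear with none of the $v_k-v_j$, $j\neq k$. Let $\K$ be a compact subset of $(\R^d)^N\times\nu^\perp$. There exist $\ell>0$ and a continuous injective map $z\mapsto b(z)\in\nu^\perp$, defined on the projection of $\K$ to $\nu^\perp$, with the following property. For $(\bx,z)\in\K$ and $V$ large, set
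\begin{equation}\label{kicker}
v_{N+1}=V\nu,\qquad T=\ell V,\qquad\xi_{N+1}=\xi_k+b(z)+2(v_k-v_{N+1})T,
\end{equation}
and $u_V=U[\bx,\xi_{N+1}]$. Let $\bx^z$ be obtained from $\bx$ by adding $z$ to $\xi_k$. Then, uniformly on $\K$:
\begin{enumerate}[(i)]
\item \eqref{ident} holds with $U[\bx^z]$ in place of $U[\bx]$;
\item $\displaystyle\lim_{S\to+\infty}\limsup_{V\to+\infty}\ \sup_{t\geq S}\Big\|u_V(t)-\sum_{j\leq N,\,j\neq k}R_j[\xi_j](t)\Big\|\leq\|Q_k\|+\|Q_{N+1}\|$.
\end{enumerate}
\end{prop}

We first show that it implies the main result.

\begin{proof}[Proof of Theorem \ref{th:main} assuming Proposition \ref{pr:key}]
Write $a=(a_m)_{m\geq0}$. The soliton of index $3m+1$ will carry the parameter $a_m$. The solitons of indices $3k-1$ and $3k$ will bring the $k$-th one back to its place.

\emph{Step 1: Induction.} We construct speeds $V_1,\ldots,V_N$ and a continuous map $a\mapsto\bx^N(a)\in(\R^d)^N$ such that:
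\begin{enumerate}[(a)]
\item $v_1,\ldots,v_N$ are admissible, and $v_j-v_l$ is not collinear with $\nu_n$ when $l<j\leq N$ and $n>j$;
\item $\xi^N_j(a)=x_j$ if $3j\leq N$; if $N=3k-1$, then $\xi_k^N(a)-x_k\in\nu_{N+1}^\perp$;
\item $\bx^N(a)$ determines $a_m$ for all $m$ with $3m+1\leq N$.
\end{enumerate}
We set $U^N_a=U[\bx^N(a)]$. By (c), Lemma \ref{lem:U} and compactness,
\[
\rho_N=\min\Big\{\|U^N_a(1)-U^N_{a'}(1)\|_w\ :\ \max_{3m+1\leq N}|a_m-a_m'|\geq\tfrac1N\Big\}>0 .
\]

We start with any $V_1>0$ and $\xi^1_1(a)=x_1+a_0\nu_1$. Suppose that stage $N$ is complete, and let $v_{N+1}=V\nu_{N+1}$. As the $\nu_n$ are pairwise non-collinear, (a) holds at stage $N+1$ for all large $V$ outside a countable set. There are two cases.

If $N+1=3m+1$, we put $\bx^{N+1}(a)=(\bx^N(a),x_{N+1}+a_m\nu_1)$. By \eqref{Psi} and \eqref{U}, $\|U_a^{N+1}(t)-R[\bx^{N+1}(a)](t)\|\leq Ce^{-2\alpha t}$ for $t\geq0$, uniformly in $a$ and in large $V$. So Lemma \ref{lem:ident} applies to $u_V=U^{N+1}_a$ and $\bx=\bx^N(a)$.

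If $N+1\in\{3k-1,3k\}$, let $y=\xi_k^N(a)-x_k$. When $N+1=3k-1$, we use $\R^d=\nu_{N+1}^\perp+\nu_{N+2}^\perp$ to write $y=z+z'$, with $z\in\nu_{N+1}^\perp$ and $z'\in\nu_{N+2}^\perp$ linear in $y$. When $N+1=3k$, we take $z=y$, which lies in $\nu_{N+1}^\perp$ by (b). Let $\bx$ be obtained from $\bx^N(a)$ by subtracting $z$ from the $k$-th entry, so that $\bx^z=\bx^N(a)$. The pairs $(\bx,z)$ range over a compact set. By (a), Proposition \ref{pr:key} applies with $\nu=\nu_{N+1}$, and we put $\bx^{N+1}(a)=(\bx,\xi_{N+1})$, with $\xi_{N+1}$ given by \eqref{kicker}. This vector determines $b(z)$, hence $z$, hence $\bx^N(a)$.

In both cases, (b) and (c) hold at stage $N+1$. Let $\sigma_N=\sum_{3j>N}\|Q_j\|$. In the second case $3k>N$, so the solitons with $3j\leq N$ are not hit. We can therefore choose first $S_N\geq N$ large, with $(S_N)$ increasing, and then $V_{N+1}=V$ large, so that for all $a$,
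\begin{gather}
\sup_{t\in[1,S_N]}\|U^{N+1}_a(t)-U^N_a(t)\|\leq2\|Q_{N+1}\|,\label{c1}\\
\|U^{N+1}_a(1)-U^N_a(1)\|_w\leq2^{-N-2}\min(\rho_1,\ldots,\rho_N),\label{c2}\\
\sup_{t\geq S_N}\Big\|U_a^{N+1}(t)-\sum_{3j\leq N}R_j(t)\Big\|\leq\sigma_N+\frac1N.\label{c3}
\end{gather}

\emph{Step 2: Passage to the limit.} By \eqref{sum} and \eqref{c1}, $U^N_a$ converges in $C([1,S],L^2)$ for each $S$, uniformly in $a$. By Lemma \ref{lem:lip}, the limit is the restriction of a solution $u_a$, and $a\mapsto u_a(0)$ is continuous. For $t\in[S_N,S_{N+1}]$, \eqref{c1} and \eqref{c3} give
\[
\|u_a(t)-R(t)\|\leq2\sum_{j\geq N+2}\|Q_j\|+2\sigma_N+\frac1N,
\]
which proves the second assertion. Finally, if $a\neq a'$, then $\|U^N_a(1)-U^N_{a'}(1)\|_w\geq\rho_N$ for $N$ large. Summing \eqref{c2}, we get $\|u_a(1)-u_{a'}(1)\|_w\geq(1-2^{-N})\rho_N>0$.
\end{proof}

\section{Effect of one collision}\label{sec:key}

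This section contains the proof of Proposition \ref{pr:key}. We write $\delta=1/V$ and $u=u_V$. Constants may depend on the data of the proposition, but not on $V$. The symbol $o(\cdot)$ refers to $V\to+\infty$. All estimates are uniform on $\K$.

\subsection{Choice of the impact parameter}

For $r,r'\geq0$ and $b\in\nu^\perp$, define
\begin{gather*}
h(r,r')=\frac1{2\pi}\int_0^{2\pi}\big[f(r+r'e^{i\phi})-f(r)\big]\,d\phi\in\R,\\
\Theta(b)=\int_\R\int_{\R^d}h\big(Q_k(x),Q_{N+1}(x-b-s\nu)\big)\nabla Q_k(x)\,dx\,ds .
\end{gather*}
The integral converges since $|h|\leq Cr'$ on bounded sets.

\begin{claim}\label{cl:Theta}
$\Theta$ maps $\nu^\perp$ to itself, $\Theta(0)=0$, and $\Theta$ is a local diffeomorphism at $0$.
\end{claim}

\begin{proof}
Let $H(r,r')=\int_0^rh(\varrho,r')\,d\varrho$. The component along $\nu$ of the inner integral equals $\frac d{ds}\int H(Q_k(x),Q_{N+1}(x-b-s\nu))\,dx$, so $\Theta(b)\cdot\nu=0$. By symmetry, $\Theta(0)=0$.

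Next, $h+f(r)$ is the $r$-derivative of the mean of $|z|^{p+1}/(p+1)$ over the circle of center $r$ and radius $r'$. The Laplacian of this function is $(p+1)|z|^{p-1}$. The divergence theorem gives
\[
\partial_{r'}h=\frac{p+1}{2\pi}\int_0^{2\pi}|r+r'e^{i\phi}|^{p-1}\cos\phi\,d\phi>0\quad\text{for }r,r'>0 .
\]
For $\beta\in\nu^\perp\setminus\{0\}$, the functions $\beta\cdot\nabla Q_k(x)$ and $\beta\cdot\nabla Q_{N+1}(x-s\nu)$ both have the sign of $-\beta\cdot x$. Thus $\beta\cdot D\Theta(0)\beta<0$, and the inverse function theorem applies.
\end{proof}

We fix $\ell$ so large that, for all $(\bx,z)\in\K$, the equation
\begin{equation}\label{bz}
z=-2\ell\,\|Q_k\|^{-2}\,\Theta(b)
\end{equation}
has a solution $b=b(z)$ given by the local inverse of $\Theta$.

\subsection{The collision}

Let $y_j(t)=\xi_j+2v_jt$ for $j\leq N+1$, and $w=v_{N+1}-v_k$. By \eqref{kicker},
\[
y_{N+1}(t)-y_k(t)=b+2w(t-T).
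\]
For $j\leq N$, $j\neq k$, the angle between $w$ and $v_k-v_j$ stays away from $0$ and $\pi$. Hence, for $t\geq0$,
\begin{equation}\label{dist}
|y_{N+1}-y_k|\geq cV|t-T|-C,\qquad|y_{N+1}-y_j|\geq cV|t-T|+ct-C .
\end{equation}
By \eqref{Psi}, the error of the sum of the $N+1$ solitons satisfies $\|\Psi(t)\|\leq C(e^{-2\alpha t}+e^{-cV|t-T|})$. Set $r=u-R[\bx,\xi_{N+1}]$, $t_1=T-V^{-1/2}$ and $t_2=T+V^{-1/2}$. Then \eqref{U} gives
\begin{equation}\label{r}
\|r\|_{S([t,t+1])}\leq C\delta\quad\text{for }t\geq T-1,\qquad\|r(t_2)\|=o(\delta).
\end{equation}

By the \emph{rest frame} of the $j$-th soliton, we mean the Galilean frame in which $v_j=0$. In this frame, set $r_j(t,x)=e^{-i(\lambda_j^2t+\gamma_j)}r(t,x+\xi_j)$.

\begin{lem}\label{lem:coll}
For $j\leq N$, we have $(r_j(t_1),Q_j)=o(\delta)$. Moreover, $(r_j(t_1),i\nabla Q_j)=o(\delta)$ if $j\neq k$, and
\[
(r_k(t_1),i\nabla Q_k)=-\tfrac\delta2\,\Theta(b)+o(\delta).
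\]
\end{lem}

\begin{proof}
We have $\partial_tr=i\Delta r+i\Psi+O(|r|+|r|^p)$. Let $Z$ be $Q_j$ or a component of $i\nabla Q_j$, and let $\Psi_j$ be defined from $\Psi$ as $r_j$ is from $r$. Integrating on $[t_1,t_2]$ and using \eqref{r}, we get
\[
(r_j(t_1),Z)=-\int_{t_1}^{t_2}(i\Psi_j,Z)\,dt+o(\delta).
\]
On this interval, the solitons of index $j\neq k,N+1$ are at distance at least $cT$ from all the others. So the integral is $O(e^{-cT})$ if $j\neq k$.

For $j=k$, put $t=T+s/(2|w|)$. Up to $O(e^{-cT})$ in $L^2$,
\[
\Psi_k=f(Q_k+Pe^{i\phi})-f(Q_k)-f(Pe^{i\phi}),\qquad P=Q_{N+1}\Big(x-b-s\frac w{|w|}\Big),\quad\phi=w\cdot x+\vartheta(s),
\]
for some real $\vartheta(s)$. Recall that $|w|/V\to1$ and $w/|w|\to\nu$. For fixed $s$, we approximate in $\phi$ by trigonometric polynomials and use the Riemann--Lebesgue lemma. This shows that $\Psi_k$ converges weakly to its average in $\phi$, which is $h(Q_k,Q_{N+1}(\cdot-b-s\nu))$. Since $\|\Psi_k\|\leq Ce^{-c|s|}$, dominated convergence gives
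\[
\int_{t_1}^{t_2}(i\Psi_k,Z)\,dt=\frac\delta2\int_\R\big(ih(Q_k,Q_{N+1}(\cdot-b-s\nu)),Z\big)\,ds+o(\delta).
\]
As $h$ is real, the last integral vanishes for $Z=Q_k$. For $Z=i\nabla Q_k$, it equals $\Theta(b)$.
\end{proof}

\subsection{Modulation}

For each $V$, we may replace $u$ by an $H^1$ solution that differs from it by at most $\delta^2$ in $S([0,T+2])$. This changes none of the estimates, and it justifies the computations below.

To parameters $(\lambda,v,y,\gamma)$ we associate the unitary operator
\[
\T g(x)=\lambda^{d/2}e^{i(v\cdot(x-y)+\gamma)}g(\lambda(x-y))
\]
and the number $\mu=\lambda^{\frac2{p-1}-\frac d2}$. The profile of a soliton is $\mu\T Q$. If the parameters depend on time, a direct computation gives
\begin{equation}\label{conj}
\T^{-1}(\partial_t-i\Delta)\T=\partial_t-i\lambda^2(\Delta-1)+\m\cdot\Gamma,
\end{equation}
where $\Gamma=(\frac d2+x\cdot\nabla,\ ix,\ \nabla,\ i)$ and
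\[
\m=\Big(\frac{\dot\lambda}\lambda,\ \frac{\dot v}\lambda,\ -\lambda(\dot y-2v),\ \dot\gamma-v\cdot\dot y+|v|^2-\lambda^2\Big).
\]
The vector $\m$ is invariant under Galilean transformations.

As long as $u$ is $L^2$-close to a sum of well separated solitons, the implicit function theorem provides $C^1$ parameters $(\wt\lambda_j,\wt v_j,\wt y_j,\wt\gamma_j)$, $j\leq N+1$, such that
\begin{equation}\label{dec}
u=\sum_{j\leq N+1}P_j+\eps,\qquad P_j=\mu_j\T_jQ,\qquad\eps_j:=\T_j^{-1}\eps\in X .
\end{equation}
This is standard (see \cite{Wei,MMT}). The constants do not depend on the velocities: the $j$-th condition can be written in the $j$-th rest frame, and overlaps between solitons are estimated through their moduli.

By \eqref{r}, the decomposition exists at $t_1$. There, $\|\eps(t_1)\|\leq C_1\delta$, and each set of parameters is within $C_1\delta$ of the unperturbed one in the corresponding rest frame. We expand to first order the conditions $(\eps_j,Q)=0$ and $(\eps_j,i\nabla Q)=0$. Using Lemma \ref{lem:coll} and $\int x_lQ_j\partial_lQ_j=-\frac12\|Q_j\|^2$, we find for $j\leq N$
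\begin{equation}\label{init}
\wt\lambda_j(t_1)=\lambda_j+o(\delta),\qquad\wt v_j(t_1)=v_j+\kappa_j\delta+o(\delta),
\end{equation}
where $\kappa_k=\|Q_k\|^{-2}\Theta(b)$ and $\kappa_j=0$ for $j\neq k$.

By \eqref{conj}, the remainder solves
\begin{equation}\label{eps}
(\partial_t-i\Delta)\eps=\sum_jF_j+if(\eps)+i\mathcal E,\qquad F_j=if'(P_j)\eps+iG_j-\mu_j\T_j(\m_j\cdot\Xi),
\end{equation}
where
\begin{gather*}
G_j=f(P_j+\eps)-f(P_j)-f'(P_j)\eps-f(\eps),\\
\mathcal E=f(u)-f(\eps)-\sum_j\big[f(P_j+\eps)-f(\eps)\big].
\end{gather*}
Since $2<p<3$, we have $|f'(z+z')-f'(z)-f'(z')|\leq C|z|^{p-2}|z'|$ for all $z,z'\in\mathbb C$. Therefore
\begin{equation}\label{G}
|G_j|\leq C|P_j|^{p-2}|\eps|^2,\qquad|\mathcal E|\leq C(1+|\eps|)\sum_{j\neq l}|P_j||P_l| .
\end{equation}

\subsection{Estimates under a bootstrap assumption}

Let $\rho(t)=\delta+e^{-\alpha t}$. Let $B$ and $T_0$ be large constants, to be chosen in this order. We assume that \eqref{dec} holds on an interval $[t_*,t_1]\subset[T_0,t_1]$, with
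\begin{equation}\label{boot}
\|\eps(t)\|\leq B\rho(t),\qquad|\wt\lambda_j(t)-\lambda_j|\leq\tfrac14\lambda_j,\qquad|\wt y_j(t)-y_j(t)|\leq B .
\end{equation}
Let $D(t)=\min_{j\neq l}|\wt y_j-\wt y_l|$, and let $\I(t)$ be the sum in \eqref{Psi} with $\wt y_j$ in place of $y_j$. By admissibility and \eqref{dist}, for $T_0$ and $V$ large,
\begin{equation}\label{D}
D(t)\geq c\min(t,\sqrt V),\qquad\|\mathcal E(t)\|\leq C\I(t)\leq C_B\big(e^{-2\alpha t}+e^{-c\sqrt V}\big)\leq C_B\rho(t)^2 .
\end{equation}

\subsubsection{Equations of the parameters}

We differentiate the conditions $(\eps_j,Z)=0$, for $Z$ a component of $i\Xi$. Since $(A\eps_j,Z)=0$, \eqref{conj} and \eqref{eps} give
\begin{equation}\label{mod}
\mu_j(\m_j\cdot\Xi,Z)=(i\T_j^{-1}G_j,Z)+O\Big(|\m|(\|\eps\|+\I)+\|\eps\|_p^p+D^{-4}\|\eps\|^2+\I\Big),
\end{equation}
where $|\m|=\sum_l|\m_l|$. As $(\cdot,i\,\cdot)$ is non-degenerate on $Y$, we get $|\m|\leq C(\|\eps\|^2+\|\eps\|_p^p+\I)$.

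Let $J\subset[t_*,t_1]$ with $|J|\leq1$, and let $t\in J$. The Strichartz estimates applied to \eqref{eps} give $\|\eps\|_{S(J)}\leq C_B\rho(t)+C\|\eps\|_{S(J)}^p$. By a continuity argument,
\begin{equation}\label{unit}
\|\eps\|_{S(J)}\leq C_B\rho(t),\qquad\int_J|\m|\leq C_B\rho(t)^2 .
\end{equation}

\subsubsection{An almost conserved functional}

For $\eta\in(0,1)$, let $\M=\mathrm{Id}+K$ be given by Proposition \ref{pr:form}, and define
\[
\N(t)=\|\eps(t)\|^2+\sum_{j\leq N+1}(K\eps_j(t),\eps_j(t)) .
\]
By (ii) of that proposition, restricting $\eps$ to the ball of center $\wt y_j$ and radius $D/2$ changes the $j$-th term by at most $C_\eta D^{-1}\|\eps\|^2$. These balls are disjoint. Thus (i) gives, as soon as $D$ is large in terms of $\eta$,
\begin{equation}\label{equiv}
C_2^{-1}\|\eps\|^2\leq\N\leq C_2\|\eps\|^2,\qquad\text{with $C_2$ independent of $\eta$ and $B$.}
\end{equation}

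Using \eqref{conj}, \eqref{eps}, $(\eps,if(\eps))=0$ and $\T_j^{-1}(f'(P_j)\eps)=\wt\lambda_j^2f'(Q)\eps_j$, we compute
\begin{multline*}
\frac12\dot\N=\sum_j\big(\M\eps_j,\ \wt\lambda_j^2A\eps_j-\mu_j\m_j\cdot\Xi+i\T_j^{-1}G_j\big)+(\eps,i\mathcal E)\\
+\sum_j\Big(K\eps_j,\ -\m_j\cdot\Gamma\eps_j+\T_j^{-1}\Big[\sum_{l\neq j}F_l+if(\eps)+i\mathcal E\Big]\Big).
\end{multline*}
In the first sum, the terms containing $A\eps_j$ and $\Xi$ vanish by (iii). In the second one, we use (ii), the embedding of $H^1$ in $L^3\cap L^{p+1}$, and the localization of $F_l$ near $\wt y_l$. We obtain
\begin{equation}\label{dN}
\Big|\dot\N-2\sum_j(\M\eps_j,i\T_j^{-1}G_j)\Big|\leq C_\eta\|\eps\|\Big(|\m|\|\eps\|+\|\eps\|_{p+1}^p+\I+D^{-4}\big(\|\eps\|+\|\eps\|_3^2+|\m|\big)\Big).
\end{equation}
Together with \eqref{G}, \eqref{D} and \eqref{unit}, this yields, for $|J|\leq1$ and $t\in J$,
\begin{equation}\label{crude}
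\int_J|\dot\N|\leq C_{B,\eta}\,\rho(t)^2\big(\rho(t)+t^{-4}\big).
\end{equation}

\subsubsection{Averaging}

Estimates \eqref{unit} and \eqref{crude} are not sufficient over a time $\ell/\delta$. We improve them on long windows.

\begin{claim}\label{cl:av}
For every $\eta\in(0,1)$ there is $\tau\geq1$ such that the following holds for $V$ large. On each interval $J\subset[\max(t_*,\sqrt T),t_1]$ of length $\tau$,
\[
\Big|\int_J\dot\N\Big|\leq C_B\eta\tau\delta^3,\qquad\Big|\int_J\dot{\wt\lambda}_j\Big|+\Big|\int_J\dot{\wt v}_j\Big|\leq C_B\eta\tau\delta^2,
\]
where $C_B$ does not depend on $\eta$.
\end{claim}

\begin{proof}
Choose $\tau\geq1$ with $\frac12\lambda_j^2\tau\geq\tau_\eta$ for all $j\leq N+1$. It is enough to bound the upper limits of these integrals, divided by $\delta^3$ and $\delta^2$, along an arbitrary sequence $V\to+\infty$ and windows $J=[t_V,t_V+\tau]$. On $J$ we have $\rho\leq2\delta$, $D^{-4}\leq C\delta^2$ and $\I=o(\delta^2)$. Since $p>2$, the integral over $J$ of the right-hand side of \eqref{dN} is $o(\delta^3)$. That of the error in \eqref{mod} is $o(\delta^2)$.

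Fix $j$. Along a subsequence, $\wt\lambda_j(t_V)$ tends to some $\lambda$, and $\mu_j(t_V)$ to the corresponding $\mu$. Let $\T^*(t)$ be the operator whose parameters agree with those of $\T_j$ at $t_V$ and evolve with $\m=0$. By \eqref{unit}, the parameters of $(\T^*)^{-1}\T_j$ differ from those of the identity by $O(\delta^2)$ on $J$.

Consider $\delta^{-1}(\T^*)^{-1}\eps$ as a function of $s=\wt\lambda_j(t_V)^2(t-t_V)$. By \eqref{eps}, \eqref{G} and \eqref{unit}, it satisfies the assumptions of Lemma \ref{lem:comp}. Indeed, the terms $\delta^{-1}f'(P_l)\eps$ are bounded in $L^1L^2$, and all the other source terms, divided by $\delta$, tend to $0$ in $S'$. The terms with $l\neq j$ tend to $0$ locally, because $D\to+\infty$. Hence, along a subsequence, $\delta^{-1}\eps_j$ converges in $L^3_sL^3_{\rm loc}$ to a bounded $X$-valued solution $g$ of $\partial_sg=Ag$. Thus $g(s)=e^{sA}g_0$, with $g_0\in X$ and $\|g_0\|\leq2B$. By Proposition \ref{pr:form} (ii), $\delta^{-1}K\eps_j$ converges to $Kg$ in $L^3_{s,x}$.

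Now $\T_j^{-1}G_j=\wt\lambda_j^2\mu_j\,G(\eps_j/\mu_j)$, where $G(z)=f(Q+z)-f(Q)-f'(Q)z-f(z)$. We have $|G(z)|\leq CQ^{p-2}|z|^2$, and $\delta^{-2}G(\delta z)\to N_2(z)$ pointwise. The weight $Q^{p-2}$ decays at infinity, so
\begin{gather*}
\delta^{-3}\int_J(\M\eps_j,i\T_j^{-1}G_j)\,dt\longrightarrow\frac1\mu\int_0^{\lambda^2\tau}(\M g,iN_2(g))\,ds,\\
\delta^{-2}\int_J(i\T_j^{-1}G_j,Z)\,dt\longrightarrow\frac1\mu\int_0^{\lambda^2\tau}(iN_2(g),Z)\,ds .
\end{gather*}
For $Z=Q$ and $Z=i\partial_lQ$, the left-hand side of \eqref{mod} is a multiple of $\dot{\wt\lambda}_j$ and of the $l$-th component of $\dot{\wt v}_j$, respectively. The factors converge to nonzero constants on $J$. The claim now follows from Proposition \ref{pr:form} (iv).
\end{proof}

\subsection{Conclusion}

\emph{Step 1: The remainder.} Let $t\in[t_*,t_1]$. We cover $[\max(t,\sqrt T),t_1]$ by at most $T/\tau$ windows and one shorter interval. We use Claim \ref{cl:av} on the windows, and \eqref{crude} on the rest of $[t,t_1]$. Since $\delta T=\ell$, $\delta\sqrt T\to0$ and $\rho$ is decreasing,
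\[
|\N(t)-\N(t_1)|\leq\Big(C_B\ell\eta+C_{B,\eta}\big(e^{-\alpha T_0}+T_0^{-3}\big)+o(1)\Big)\rho(t)^2 .
\]
We fix $B$ such that $B^2\geq4C_2(C_2C_1^2+1)$ and $B\geq4C_1\ell+4$. We then take $\eta$ small, $T_0$ large and $V$ large, so that the bracket is at most $1$. By \eqref{equiv}, $\|\eps(t)\|\leq\frac B2\rho(t)$.

\emph{Step 2: The parameters.} We argue in the same way with \eqref{unit} and the second estimate of Claim \ref{cl:av}. As the latter holds for every $\eta$, we get
\begin{equation}\label{lv}
|\wt\lambda_j(t)-\wt\lambda_j(t_1)|+|\wt v_j(t)-\wt v_j(t_1)|\leq o(\delta)+C_Be^{-2\alpha t}.
\end{equation}
By \eqref{unit}, we also have $\int_t^{t_1}|\m|\leq o(1)+C_Be^{-2\alpha t}$. Integrating $\dot{\wt y}_j=2\wt v_j+O(|\m|)$ over a time at most $\ell/\delta$, we find
\begin{equation}\label{y}
\big|\wt y_j(t)-y_j(t)-2(\wt v_j(t_1)-v_j)(t-T)\big|\leq o(1)+C_Be^{-2\alpha t}.
\end{equation}
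For $T_0$ and $V$ large, \eqref{lv} and \eqref{y} strictly improve the last two bounds in \eqref{boot}. All three bounds hold strictly at $t_1$. By continuity, \eqref{dec}, \eqref{boot}, \eqref{lv} and \eqref{y} hold on the whole of $[T_0,t_1]$.

Let $j\leq N$. In the $j$-th rest frame, $\dot{\wt\gamma}_j=\wt\lambda_j^2+|\wt v_j|^2+O(|\m|)$. By \eqref{init} and \eqref{lv}, the phase therefore differs from $\lambda_j^2t+\gamma_j$ by at most $o(1)+Ce^{-2\alpha t}$. With \eqref{init} and \eqref{y}, this gives, for all $t\in[T_0,t_1]$,
\begin{equation}\label{final}
\Big\|u(t)-\sum_{j\leq N}R_j\big[\xi_j+2\kappa_j\delta(t-T)\big](t)-P_{N+1}(t)\Big\|\leq o(1)+Ce^{-\alpha t}.
\end{equation}

\emph{Step 3: End of the proof.} Recall that $\kappa_j=0$ for $j\neq k$. By \eqref{lv}, $\|P_{N+1}(t)\|\leq\|Q_{N+1}\|+o(1)+Ce^{-2\alpha t}$. So assertion (ii) of Proposition \ref{pr:key} follows from \eqref{final} for $t\leq t_1$, and from \eqref{r} for $t\geq t_1$.

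Now fix $t_0\geq T_0$. By \eqref{bz}, $2\kappa_k\delta(t_0-T)\to-2\ell\kappa_k=z$. Up to an error $o(1)+Ce^{-2\alpha t_0}$, $P_{N+1}(t_0)$ is the value at $t_0$ of a soliton of scale $\lambda_{N+1}$ and velocity $v_{N+1}$, whose center stays within $B$ of $y_{N+1}(t)$. By \eqref{dist}, this center goes to infinity uniformly on $[1,t_0]$. Hence \eqref{final} at $t=t_0$ is the assumption of Lemma \ref{lem:ident} for $\bx^z$, and assertion (i) follows.\qed

\appendix
\section{Appendix}\label{app}

\begin{proof}[Proof of Proposition \ref{pr:form}]
\emph{Step 1: A conserved form.} By \eqref{coer}, for $\beta$ large, the operator
\[
\wt L=L+\beta\sum_{n}(\cdot,i\Xi_n)\,i\Xi_n
\]
satisfies $(\wt Lg,g)\geq c\|g\|_{H^1}^2$ on all of $H^1$. Here the $\Xi_n$ are the components of $\Xi$. The operator $\wt A=-i\wt L$ agrees with $A$ on $X$ and preserves $Y$. Its adjoint $\wt A^*=\wt Li$ therefore preserves $iY$.

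For $s\in\R$, multiplication by $is$ is skew-symmetric. By the Lax--Milgram lemma, $W_s=(\wt L+is)^{-1}$ exists and is bounded on $L^2$ uniformly in $s$. Moreover,
\begin{equation}\label{Ws}
W_s^*=W_{-s},\qquad(W_sg,g)=(\wt LW_sg,W_sg),\qquad W_si=(\wt A+s)^{-1}.
\end{equation}
Let $W^0_s=(1-\Delta+is)^{-1}$ and $\mathcal V=\wt L-(1-\Delta)$. For every $n\geq0$, the operator $\jx^n\mathcal V\jx^n$ is bounded on $L^2$. Differentiating the symbol of $W_s^0$, we see that for all $n\in\mathbb Z$,
\[
\|\jx^nW_s^0\jx^{-n}\|_{L^2\to L^2}\leq C\langle s\rangle^{-1},\qquad\|\jx^nW_s^0\jx^{-n}\|_{L^2\to H^1}\leq C\langle s\rangle^{-1/2}.
\]
Since $W_s-W_s^0=-W_s^0(\mathcal V-\mathcal VW_s\mathcal V)W_s^0$, the integral
\[
K_0=-\frac i\pi\int_\R(W_s-W^0_s)\,i\,ds
\]
converges absolutely, and $\jx^nK_0\jx^n$ is bounded from $L^2$ to $H^1$ for all $n$. In particular, $K_0$ is compact and satisfies (ii). It is symmetric by \eqref{Ws}.

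Set $\M_0=\mathrm{Id}+K_0$. As $\frac1\pi\int_{-r}^rW_s^0\,ds\to\mathrm{Id}$ strongly, we have
\begin{equation}\label{M0}
i\M_0g=\frac1\pi\lim_{r\to+\infty}\int_{-r}^r(\wt A+s)^{-1}g\,ds,\qquad(\M_0g,g)=\frac1\pi\int_\R(W_sig,ig)\,ds .
\end{equation}
By \eqref{Ws}, the last integral is positive for $g\neq0$. Since $K_0$ is compact, $\M_0$ is coercive on $L^2$.

By \eqref{M0}, $i\M_0$ commutes with $\wt A$. This reads $\M_0\wt A=-\wt A^*\M_0$, so $(\M_0g,\wt Ag)=0$. The resolvents of $\wt A$ preserve $X$, because $\wt A^*$ preserves the finite-dimensional space $iY$. Hence $i\M_0X\subset X$, that is, $\M_0X\perp Y$. Thus $\M_0$ satisfies (iii).

\emph{Step 2: Eigenfunctions.} We endow $X$ with the scalar product $(\M_0\cdot,\cdot)$, for which $e^{sA}$ is a group of isometries. For $\omega>0$, let $X_\omega=X\cap\ker(A^2+\omega^2)$. By \eqref{coer}, $A$ has no kernel in $X$. We thus have the orthogonal decomposition $X=X_{\rm p}\oplus X_{\rm c}$, where $X_{\rm p}$ is the closed sum of the $X_\omega$ and $X_{\rm c}$ is the continuous subspace.

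On $X_\omega$, $(\wt A+s)^{-1}=(s-A)/(s^2+\omega^2)$, so \eqref{M0} gives
\begin{equation}\label{LM}
Lg=\omega\M_0g\quad\text{for }g\in X_\omega .
\end{equation}
By \eqref{coer}, the $\omega$ with $X_\omega\neq\{0\}$ are therefore bounded below by a positive constant.

Let $g\in X_\omega$ and $g_\pm=g\pm i\omega^{-1}Ag$. Then
\[
(-\Delta+1\mp\omega)g_\pm=h_\pm,\qquad|h_\pm|\leq CQ^{p-1}(|g_+|+|g_-|).
\]
If $|\omega-1|\geq\eta$, we have for each integer $n\geq0$
\begin{equation}\label{Agmon}
\|\jx^ng_\pm\|\leq C_{n,\eta}(1+\omega)^{-1/2}\|\jx^{n+1}h_\pm\|\leq C_{n,\eta}(1+\omega)^{-1/2}(\|g_+\|+\|g_-\|).
\end{equation}
The first inequality is immediate when the symbol $|\zeta|^2+1\mp\omega$ is positive. In the remaining case, it is Agmon's division lemma \cite{Agm}. Namely, with $\varrho^2=\omega-1$, the smooth function $\widehat{h_+}=(|\zeta|^2-\varrho^2)\widehat{g_+}$ vanishes on the sphere $|\zeta|=\varrho$, because $\widehat{g_+}\in L^2$. Division by $|\zeta|-\varrho$ then costs one derivative by Hardy's inequality, while $|\zeta|+\varrho\geq\varrho$.

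Taking $n=0$ in \eqref{Agmon}, we see that the $\omega$ with $X_\omega\neq\{0\}$ are bounded above. Hence $A$ is bounded on $X_{\rm p}$, and
\begin{equation}\label{H2}
\|g\|_{H^2}\leq C\|g\|\quad\text{for }g\in X_{\rm p}.
\end{equation}
By \eqref{Agmon} and \eqref{H2}, the unit vectors of all the $X_\omega$ with $|\omega-1|\geq\eta$ form a precompact subset of $L^2$. The sum of these mutually orthogonal spaces thus has finite dimension. Its elements satisfy $\jx^ng\in H^1$ for all $n$.

\emph{Step 3: Definition of $\M$.} Let $(\phi_n)$ be an orthonormal basis of this finite-dimensional space, with $\phi_n\in X_{\omega_n}$, and set
\[
\M=\M_0+\sum_n(\omega_n-1)(\cdot,\M_0\phi_n)\,\M_0\phi_n .
\]
The $\omega_n$ lie in a compact subset of $(0,+\infty)$ that does not depend on $\eta$. So (i) follows from Bessel's inequality. Property (ii) follows from the decay of the $\phi_n$. On $X$, the added form is a linear combination of the squared norms of the projections onto the $X_\omega$, which are conserved by $e^{sA}$. With $\M_0\phi_n\perp Y$, this gives (iii).

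By \eqref{LM}, $\M=L$ on $X_\omega$ if $|\omega-1|\geq\eta$, and $\M-L=(1-\omega)\M_0$ on $X_\omega$ otherwise. Therefore
\begin{equation}\label{ML}
\|(\M-L)g\|\leq C\eta\|g\|\quad\text{for }g\in X_{\rm p}.
\end{equation}

\emph{Step 4: Time averages.} Let $g_0\in X$ with $\|g_0\|=1$, and write $g(s)=e^{sA}g_0=g_{\rm p}(s)+g_{\rm c}(s)$. Both components are bounded in $L^2$, hence in $S(J)$ uniformly over unit intervals $J$.

By Lemma \ref{lem:comp}, the quadratic form $\phi\mapsto\int_0^1\|e^{sA}\phi\|_w^2\,ds$ is given by a compact operator $\mathcal C$ on $X$. We apply the RAGE theorem \cite[Theorem 5.8]{CFKS} after complexification. It states that, for $\mathcal C$ compact, $\frac1\tau\int_0^\tau e^{-sA}\mathcal Ce^{sA}\,ds$ tends to $0$ in operator norm on $X_{\rm c}$. Interpolating with the $L^q$ bound, we get
\[
\frac1\tau\int_0^\tau\big(\|g_{\rm c}\|_w^2+\|\jx^{-1}g_{\rm c}\|_3^3\big)\,ds\longrightarrow0\quad\text{as }\tau\to+\infty,
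\]
uniformly in $g_0$. By (ii), the decay of $Q^{p-2}$ and H\"older's inequality, replacing $g$ by $g_{\rm p}$ changes the two integrals in (iv) by $o(\tau)$, uniformly in $g_0$.

We may thus assume that $g=g_{\rm p}$, which is bounded in $H^2$ by \eqref{H2}. Expanding $\operatorname{Re}(if(z)\bar z)=0$ to second order at $z=Q$ gives $(iN_2(g),Q)=-(if'(Q)g,g)$. The trilinear form $(f''(Q)[\cdot,\cdot],\cdot)$ is symmetric, so an integration by parts gives $(N_2(g),\partial_lQ)=-(f'(Q)g,\partial_lg)$. Since $\partial_sg=-iLg$, we obtain
\begin{gather*}
(iN_2(g),Q)=-\frac12\frac d{ds}\|g\|^2,\qquad(iN_2(g),i\partial_lQ)=-\frac12\frac d{ds}(i\partial_lg,g),\\
(Lg,iN_2(g))=\frac13\frac d{ds}(N_2(g),g).
\end{gather*}
The integrals of these three quantities over $[0,\tau]$ are bounded independently of $\tau$. Finally, \eqref{H2} and \eqref{ML} give $|((\M-L)g,iN_2(g))|\leq C\eta$, with $C$ independent of $\eta$. This proves (iv) for $\tau$ large enough.
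\end{proof}

\end{document}
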